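\documentclass[11pt,letterpaper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\col}{\operatorname{color}}
\newcommand{\tg}{\operatorname{tag}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\paragraph}[1]{\vspace{.2cm}\noindent\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Two Probes Suffice to Search a Full Hash Table}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1973, Brent proposed a hash table in which the average successful query takes about $2.49$ probes even when no slot is free. How few probes does a full table really need? Cuckoo hashing answers every query in two probes, but only below load factor $1/2$. For dynamic tables at load factor $1$, the best known worst-case bound is an unspecified constant.

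We show that the answer is two. We construct a hash table that keeps $n$ keys in exactly $n$ slots, with $O(1)$ additional words, in which every query reads at most two slots and every insertion or deletion takes $O(1)$ expected time. One probe is impossible. The average successful query takes at most $1.78$ probes, and the hash functions need only be $O(1)$-wise independent.

The main idea is to make the first probe do two jobs. A slot at which several keys collide holds a key borrowed from elsewhere, whose hash value tells each of the colliding keys where it is stored. The same swap tells a query for the borrowed key where that key went.
\end{abstract}

\section{Introduction}

In 1973, Richard Brent proposed rearranging the keys of a hash table during insertions in order to speed up later queries \cite{Brent73}. He estimated that, even with no free slots, a query for a random stored key would then take about $2.49$ probes. A bound of $O(1)$ was proved only recently, by Kuszmaul \cite{Kus26}. Gonnet and Munro \cite{GM79} lowered the estimate to $2.13$ with a more elaborate insertion rule, and found by simulation that the best possible arrangement of keys along random probe sequences gives about $1.83$. Behind these numbers is a basic question: \emph{how many probes does it take to search a full hash table?}

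For the worst case, the benchmark is cuckoo hashing \cite{PR04}, which answers every query in two probes but must be kept less than half full. A table whose queries follow fixed probe sequences cannot keep this guarantee as it fills, since at load factor $1-\epsilon$ the optimal worst-case query time for such tables is $\Theta(\log \epsilon^{-1})$ \cite{FPSS05,KK26}. A \emph{non-oblivious} table, whose queries choose each probe using the keys already seen, can do better. Fiat, Naor, Schmidt, and Siegel \cite{FNSS92} obtained $O(1)$ probes in a static full table, and Bender, Kuszmaul, and Zhou \cite{BKZ25} did so in a dynamic one. These tables simulate an auxiliary memory in the order of the keys. A query spends an unspecified constant number of probes reading that memory before it can look for its key.

In this paper, we show that a full table can match the two probes of cuckoo hashing. Our table works as follows. Each key $x$ hashes to a \emph{home slot} $h(x)$, and the keys with a common home form a \emph{bucket}. If each bucket could keep a short \emph{label} beside its home slot, saying where its keys are, then a query could read the label and go straight to its key. There is no room for labels, so we store the label of bucket $j$ in the \emph{identity of the key in slot $j$}. We find a bucket $j'$ that has a single key and whose address $j'$ spells out the label, and we swap the contents of slots $j$ and $j'$. A query that reads slot $j$ now sees a key with hash $j'$, and so learns the label.

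The two swapped keys also need only two probes, because each is found by following the hash of the key that replaced it. A three-coloring of the slots tells a query which side of a swap it is looking at. There are enough single-key buckets to go around: at one key per slot, a $1/e \approx 0.37$ fraction of the buckets have one key, and only a $1-2/e\approx 0.26$ fraction have more. Algorithm \ref{alg:query} gives the query procedure, in notation defined in Section \ref{sec:structure}.

\begin{algorithm}
\caption{The Two-Probe Query}
\label{alg:query}
\begin{algorithmic}[1]
\Procedure{Query}{$x$}
\State $j \gets h(x)$, \ $y \gets A[j]$, \ $j' \gets h(y)$ \Comment{First probe}
\If{$y = x$} \Return $j$
\EndIf
\If{$j' = j$}
  \State $t \gets$ the twin of slot $j$
\ElsIf{$\col(j') \not\equiv \col(j)+1 \pmod 3$}
  \State $t \gets j'$ \Comment{Bucket $j$ lent its only key to $j'$}
\Else
  \State $\ell \gets (\tg(j') - g(j)) \bmod L$ \Comment{The label of bucket $j$}
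  \State $t \gets$ the slot that label $\ell$ assigns to $x$
  \If{$t = j$} $t \gets j'$
  \EndIf
\EndIf
\If{$t$ is a valid slot and $A[t] = x$} \Return $t$ \Comment{Second probe}
\EndIf
\State \Return ``absent''
\EndProcedure
\end{algorithmic}
\end{algorithm}

Most of the work lies in making the labels short enough, and in maintaining them quickly in a table that never has a free slot. The result is the following theorem.

\begin{theorem}
\label{thm:main}
Fix a constant $\delta>0$. There is a hash table that, whenever it contains $n$ keys, consists of an array of exactly $n$ slots holding those keys in some order, together with $O(1)$ words for counters and $O(1)$-wise independent hash functions. It has the following guarantees.
\begin{enumerate}[label=(\roman*)]
\item Every query, successful or not, reads at most two slots and takes $O(1)$ time.
\item In any sequence of updates fixed in advance, each insertion and deletion takes $O(1)$ expected time and uses $O(n^{\delta})$ words of temporary workspace.
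\item At any fixed point of such a sequence at which $n$ is sufficiently large, a query for a random stored key reads at most $1.78$ slots in expectation.
\end{enumerate}
\end{theorem}

Two probes is optimal. If every successful query saw its key on the first probe, then the extra words would describe a bijection from the keys to the slots. In a universe of size $u \ge n^2$, a fixed function is such a bijection for at most $(u/n)^n$ of the $\binom un$ sets, which is an $e^{-n+o(n)}$ fraction of them. So $\Omega(n)$ extra bits would be needed \cite{FK84}.

Thus, once the second probe may depend on the first, there is no tradeoff at all between load factor and worst-case probe count. We know of no earlier dynamic table without metadata that has two-probe queries above load factor $1/2$. In Brent's own measure, our \emph{worst} case is below the estimated \emph{average} of his method and of Gonnet and Munro's, and our average is below their figure for the optimal arrangement. The theorem does not subsume \cite{BKZ25}, where updates take constant time with high probability, rather than in expectation. It is also an asymptotic result: the constants in the running times are very large, and we do not try to reduce them.

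The decades since Brent's paper have produced a detailed picture of tables with fixed probe sequences. They can support constant expected time for insertions and queries up to load factor $1$ \cite{FKK26}, but with deletions some operation must take $\Omega(\log\log\epsilon^{-1})$ time \cite{BKZ24}. Static tables without any randomness form a separate subject, begun by Yao \cite{Yao81,FN93,He26}. Our construction borrows several ideas. Encoding hash-table metadata in the order of the keys goes back to \cite{FNSS92}. Storing a word by swapping with a randomly sampled partner, and masking the word with a random shift, are from partner hashing \cite{BKZ25}. Per-bucket labels, stored explicitly, underlie the static dictionaries of \cite{FKS84,Pagh99}, and we treat large buckets as in \cite{FKS84}. Moving a free slot by pulling keys back into it is used in \cite{BKZ24,KK26}. Our contribution is to combine these so that a single probe both reads all the metadata a query needs and undoes the swap that stores it, and to maintain this arrangement under updates.

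\section{The Data Structure}
\label{sec:structure}

Before giving the details, let us see what stands in the way of the plan above. Each value of a label must be spelled out by many addresses, so that one of them is sure to be available. A label therefore has fewer than $\log n$ bits, which is not enough for even one arbitrary slot number.

We deal with this by cutting the array into \emph{columns} of about $n^{\delta}$ slots and keeping keys in their own column, where addresses are short. This creates a new problem, since a column does not receive exactly as many keys as it has slots. So we give every column slightly too few slots, and send its surplus to a shared \emph{hub}. The hub is small enough that one address in it fits in a label. It also lets us carry a free slot from any column to any other in two moves.

We write $[a]=\{0,\dots,a-1\}$, and work on a word RAM in which a key or a slot number fits in a word. An \emph{update} inserts an absent key or deletes a present one. Our hash functions are uniform, independent of each other, and $d$-wise independent for a large constant $d$. Each takes $O(1)$ words and $O(1)$ evaluation time.\footnote{Concretely, shrink the universe to size $\poly(n)$ with a universal hash function, evaluate a random polynomial modulo a prime of $O(\log n)$ bits, and reduce to the desired range. On the $\poly(n)$ inputs that matter, this can be coupled with an exactly uniform, $d$-wise independent function except with probability $n^{-c}$, for any constant $c$. We absorb this into the failure probability below.} We may assume that $\delta \le 1/512$.

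\paragraph{Phases.} Time is divided into phases, each of which begins by drawing new hash functions and building the table afresh. Let $n_0$ be a sufficiently large constant. A phase that begins with fewer than $n_0$ keys just keeps a copy of the array in $O(1)$ words, and lasts for one update. Any other phase sets
\[
N = 2\lceil n^{\delta}\rceil, \quad G = 3\left\lfloor \frac{n}{3.045N}\right\rfloor, \quad m = GN, \quad R=\lceil N^{0.7}\rceil, \quad Q = \lceil N^{0.1}\rceil, \quad L=\lfloor m/Q \rfloor,
\]
and is scheduled to last for a uniformly random number of updates between $m/500$ and $m/250$. These parameters stay fixed during the phase, while $n$ always denotes the current number of keys. Initially $n/m = 1.015+o(1)$, so throughout the phase
\[
\lambda := n/m \in [1.01,\,1.02].
\]

\paragraph{The grid.} Slot $i$ lies in \emph{row} $\lfloor i/G\rfloor$ and \emph{column} $i \bmod G$. The first $N$ rows form the $m$ \emph{home slots}. The next $R$ rows form the \emph{hub}. The rows after that are divided into \emph{blocks}. For each $i \ge 1$ let $s_i = 2\cdot 4^i$, and for each $i\ge 9$ give every column
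\[
b_i = 2\lfloor 256N/16^i\rfloor
\]
blocks of \emph{level} $i$, each consisting of $s_i$ consecutive slots of that column. The blocks take up at most $\sum_{i \ge 9} 1024N/4^i = N/192$ rows, so they end before row $1.006N$. In particular, the last slot of the array is never a home slot, a hub slot, or in a block. We consider only the levels $i \le 8$ and the levels with $b_i>0$, so $2^i = O(N^{1/4})$.

For each $t$ with $12R \le 2t < N$, the two slots of a column in rows $2t$ and $2t+1$ are \emph{twins}. Twins are needed only for part (iii) of the theorem.

\paragraph{Buckets.} A hash function $h$ maps keys to $[m]$. \emph{Bucket} $j$ consists of the $k_j$ stored keys with $h(x)=j$. The column of a bucket, or of any of its keys, is the column of slot $j$. Two buckets are twins if their home slots are. A nonempty bucket is
\begin{itemize}
\item a \emph{singleton} if it has one key;
\item \emph{settled} if it has two keys and an empty twin;
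\item \emph{labeled} otherwise.
\end{itemize}
A labeled bucket with $k$ keys has level $i=\lceil \log_2 k\rceil$, so that $2k^2 \le s_i < 8k^2$. It is \emph{small} if $i \le 8$ and \emph{large} otherwise. A \emph{courier} is a bucket with exactly two keys whose home is in the first $12R$ rows. Couriers have no twins, so they are labeled.

A second hash function $\psi$ maps pairs $(\rho,x)$ to $[\max_i s_i]$. The \emph{fingerprint} of $x$ at level $i$ under the \emph{seed} $\rho\in[s_iQ]$ is $\psi(\rho,x)\bmod s_i$.

\paragraph{Layouts.} A \emph{layout} is a bijection from the $n$ keys to the $n$ slots, together with a choice of seeds and blocks, satisfying the following rules.
\begin{enumerate}[label=(L\arabic*)]
\item Each nonempty bucket has one key, its \emph{leader}, in its home slot. Its other keys are \emph{followers}.
\item The follower of a settled bucket is in the twin of its home slot.
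\item Each labeled bucket has a seed under which its keys have distinct fingerprints at its level.
\item Each large bucket owns a block of its level in its column, and no block has two owners. A follower with fingerprint $\varphi$ is in position $\varphi$ of the block.
\item The followers of small buckets are called \emph{floaters}. A floater may be in any non-hub slot of its column. The floater of a courier may instead be anywhere in the hub, in which case it is \emph{exported}.
\end{enumerate}
Floaters fill all the gaps, including the unused parts of blocks. Notice that every hub slot holds an exported floater, and that every other slot holds a key of its own column.

The \emph{label} of a labeled bucket records its level, its seed, and its leader's fingerprint. A large bucket also records the first row of its block. A small bucket also records, for each floater, its fingerprint and either its row or its position in the hub. Given the label and the home slot, we can compute the slot of any key of the bucket in $O(1)$ time.

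Labels are short. There are $O(N^3)$ possible labels for large buckets, $O(QN^{255}) = O(\sqrt m)$ for small buckets without an exported floater, and $O(QRG) = O(m/N^{0.2})$ for couriers with one. Since $L = \Theta(m/N^{0.1})$, we can write each label as an integer in $[L]$, using a mixed-radix representation with $O(1)$ fields.

\paragraph{Encoding a layout.} For a home slot $j$, let $\col(j) = j \bmod 3$ and $\tg(j) = \lfloor j/3\rfloor \bmod L$. Since $3$ divides $G$, all home slots of a column have the same color. A \emph{class} is the set of home slots with a given color and tag, that is, a residue class modulo $3L$. Each class has $m/(3L) \pm 1 = \Theta(Q)$ slots.

Let $g:[m]\to[L]$ be a third hash function. A bucket $j$ with label $\ell$ \emph{requests} the class with color $(\col(j)+1)\bmod 3$ and tag $(\ell+g(j))\bmod L$. To \emph{encode} a layout, we give each labeled bucket a distinct \emph{helper}, which is a singleton in the class that it requests, and we swap the contents of the two home slots. Between operations, the array $A$ is always an encoding of a layout.

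\begin{lemma}
\label{lem:decode}
If $A$ encodes a layout, then Algorithm \ref{alg:query} is correct. Moreover, from $A$ we can recover in $O(1)$ time the key that the layout assigns to any slot, and the type, label, and swap partner (if any) of any bucket. A bucket of $k \ge 1$ keys can be listed in $O(k^2)$ time.
\end{lemma}

\begin{proof}
Swaps involve only the homes of nonempty buckets, so they move only leaders. The algorithm never reports a key that it has not seen, so consider a stored key $x$, and let $j$ and $j'$ be as in the algorithm. There are three cases.
\begin{itemize}
\item If slot $j$ was not swapped, then $j'=j$ and the bucket is a singleton or settled. So $x$ is in slot $j$ or its twin.
\item If $j$ is a helper, then it helps $j'$, so $\col(j') \equiv \col(j)-1$. Its only key $x$ is in slot $j'$.
\item If $j$ is labeled, then $j'$ is its helper, so $\col(j') \equiv \col(j)+1$ and $\ell$ is the label of $j$. The leader is in slot $j'$, and each follower is where the label says.
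\end{itemize}
In each case the algorithm finds $x$.

For the second claim, slots outside $[m]$ agree with the layout. Take $j\in[m]$ and let $j'=h(A[j])$. If $j'=j$, then bucket $j$ is nonempty and was not swapped. It is settled if it has a twin slot whose key also hashes to $j$, and is a singleton otherwise. If $j'\ne j$ and $h(A[j'])=j$, then bucket $j$ is nonempty but its leader is not at home, so $j$ was swapped with $j'$. The colors say which of the two is labeled, and the other's tag gives the label. In the remaining case, bucket $j$ is empty and slot $j$ agrees with the layout. Finally, we list a small bucket from its label, and the followers of a large one by scanning its block.
\end{proof}

\paragraph{Finding a helper.} To give a labeled bucket a helper, we sample slots $j$ from its requested class until we find a singleton that is not already a helper, and then perform the swap. Such a $j$ is recognized by three tests: $h(A[j])=j$; the key in its twin slot, if there is one, does not hash to $j$; and $j$ is not itself a labeled bucket still awaiting a helper.

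\paragraph{Building the table.} At the start of a phase the keys are in arbitrary order. We proceed in three passes, using $O(N)$ words of workspace.
\begin{enumerate}[label=(B\arabic*)]
\item \emph{Sort by column.} The \emph{region} of an interval of columns consists of their non-hub slots and a contiguous run of hub slots, and holds exactly the keys of those columns. Start with the interval of all columns, whose region is the whole array. Split the interval into at most $N$ nearly equal subintervals and count the keys of each. Give each subinterval, in order, as many hub slots as it has keys in excess of its non-hub slots. Swap every key into its new region, using one cursor per subinterval, and recurse depth first down to single columns. The depth is $O(1/\delta)$, so this takes $O(n)$ time. The later passes recover each column's run by scanning the hub.

\item \emph{Expose the singletons.} In each column's region, put one key of each nonempty bucket at home, and then cyclically shift those home keys that do not belong to singletons. Now a key is at home if and only if it belongs to a singleton.

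\item \emph{Lay out and encode.} Process the columns in order. In the column's region, collect the keys of that column that are not at home. These are exactly the keys of its non-singleton buckets, since a singleton that is already a helper has been exchanged with a key of another column. Choose leaders, sample seeds until (L3) holds, assign blocks, and place the keys governed by (L1), (L2), and (L4). Fill the region's hub slots with floaters of couriers, and its remaining slots with the remaining floaters. Then find a helper for each labeled bucket of the column. The third test is not needed here, because the requested classes lie in other columns.
\end{enumerate}

\paragraph{Performing an update.} Suppose that $x$ is inserted or deleted. Call bucket $h(x)$ and its twin (if any) \emph{active}. No other bucket changes its type. Let $k$ be one more than the number of keys other than $x$ in active buckets.

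The first three steps modify the layout without touching the array. They read the old layout using Lemma \ref{lem:decode}, and keep their $O(k)$ changes in a list. A key that currently has no slot is \emph{waiting}, and a slot with no key is a \emph{hole}.
\begin{enumerate}[label=(U\arabic*)]
\item \emph{Lift.} Remove the keys of the active buckets from their slots, and release their blocks. For an insertion, add $x$ to the waiting keys and append a hole to the table. For a deletion, discard $x$ and remove the last slot. If that slot held a key, then the key is a floater, and it now waits.

\item \emph{Place the constrained keys.} For each nonempty active bucket in turn, choose a leader. If the bucket is labeled, sample seeds until (L3) holds. If it is large, sample blocks of its level in its column until one is unowned, that is, contains no key of a large bucket. Place the keys governed by (L1), (L2), and (L4). Any key that this displaces is a floater, and it now waits.

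\item \emph{Route the floaters.} There are now $O(k)$ waiting keys, all floaters, and equally many holes. While any remain, take a waiting floater $z$, of column $c$ say, and a hole $f$, and do the following in order.
\begin{enumerate}[label=(\alph*)]
\item If $f$ is a non-hub slot of a column $c'\ne c$, find a courier of column $c'$ whose floater is exported. Move that floater to $f$, and let $f$ be the hub slot that it vacates.
\item If $f$ is in the hub, find a courier of column $c$ whose floater occupies a non-hub slot. Move that floater to $f$, and let $f$ be the slot that it vacates.
\item Now $f$ is a non-hub slot of column $c$. Place $z$ there.
\end{enumerate}
Couriers are found by sampling from the first $12R$ slots of the column. The result is a layout of the new set, in which $O(k)$ labels have changed.

\item \emph{Encode.} Undo every swap involving an active bucket or a bucket whose label changed, and write the changes to the array. Then find helpers for the $O(k)$ labeled buckets that lack one.
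\end{enumerate}

\paragraph{Failures.} A phase \emph{fails} if some step cannot be carried out, if a column is found to have more than $2N$ keys during the build, or if a sampling loop makes $n$ unsuccessful trials. In that case we leave the current keys, including the effect of the current update, in the array in any order, and immediately begin a new phase. So every completed update leaves an encoding of a layout. Whatever the random choices, a phase uses $O(N)$ words of workspace and $O(n^3)$ time in total.

\section{The Analysis}

Intuitively, the table is fast because each sampling loop draws from a set in which a constant fraction of the candidates are usable. The danger is what Kuszmaul \cite{Kus26} calls \emph{spoiled randomness}. The current layout has been shaped by the hash functions over many updates, so we cannot treat it as random.

We get around this in two ways. First, the supply of seeds, blocks, and couriers is determined by the current \emph{set} of keys, whatever the layout. Second, the demand for helpers does depend on the layout, but the layout is chosen without ever consulting $g$.

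We will use the following standard tail bound.

\begin{lemma}[Bellare and Rompel \cite{BR94}]
\label{lem:br}
Let $r\ge4$ be even, and let $Z$ be a sum of $r$-wise independent random variables with values in $[0,1]$. For every $a>0$,
\[
\Pr[\,|Z-\E Z|\ge a\,] \le 8\left(\frac{r\,\E Z+r^2}{a^2}\right)^{r/2}.
\]
\end{lemma}

We also need to know that, with only constant independence, the bucket sizes behave like Poisson variables.

\begin{lemma}
\label{lem:poisson}
Fix a polynomial $q$ of degree $t$ in one (respectively, two) variables, and an even constant $r$. Fix a set of $n$ keys, and $p$ distinct buckets (respectively, $p$ disjoint pairs of buckets). Let $Y$ be the sum of $q$ evaluated at their sizes, and let $\mu$ be the expectation of $q$ at independent Poisson variables of mean $\lambda$. If $h$ is $tr$-wise independent, then
\[
\Pr\left[\,|Y-p\mu|>p^{0.6}\,\right] = O\left(\sqrt n\, p^{-r/10}\right).
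\]
\end{lemma}

\begin{proof}
The quantity $(Y-p\mu)^r$ is a polynomial of degree at most $tr$ in the indicators of the events $h(x)=j$. So its expectation is the same as for a fully random $h$. In that case, the bucket sizes are distributed as $m$ independent Poisson variables conditioned on having sum $n$, an event of probability at least $1/(e\sqrt n)$. Since $(Y-p\mu)^r\ge0$, we may drop the conditioning at the cost of a factor $e\sqrt n$.

Now $Y-p\mu$ is a sum of $p$ independent, centered variables whose first $r$ moments are $O(1)$. When we expand its $r$-th power, a term has nonzero expectation only if every variable in it appears at least twice, and there are $O(p^{r/2})$ such terms. Thus $\E(Y-p\mu)^r = O(\sqrt n\,p^{r/2})$, and Markov's inequality completes the proof.
\end{proof}

Call a set of keys \emph{regular} if it has the following properties, which depend only on $h$ and $\psi$.
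\begin{enumerate}[label=(R\arabic*)]
\item Every column has $n/G\pm N^{0.6}$ keys, and its buckets satisfy $\sum_j k_j^4\le 16N$.
\item Every column has at least $2R$ couriers.
\item In every class, at least a $0.367$ fraction of the buckets are singletons, and at most a $0.272$ fraction have two or more keys.
\item At least $0.067m$ buckets are settled.
\item For every level $i$ and every two keys, at most $2Q$ of the $s_iQ$ seeds give them equal fingerprints.
\end{enumerate}

\begin{lemma}
\label{lem:regular}
For any constant $c$, if $d$ is a large enough constant, then any fixed set of $n \in [1.01m,1.02m]$ keys is regular with probability $1-O(n^{-c})$.
\end{lemma}

\begin{proof}
Each use of Lemma \ref{lem:poisson} below has $p=\Omega(Q)=n^{\Omega(1)}$. By taking $r$ and $d$ large, we can therefore make each failure probability an arbitrarily small power of $n$, and take a union bound at the end.

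For (R1), apply Lemma \ref{lem:poisson} to each column with $q(k)=k$ and with $q(k)=k^4$. The means are $\lambda$ and $\lambda^4+6\lambda^3+7\lambda^2+\lambda<15.8$, and $\lambda N = n/G$.

For (R2)--(R4), we bound indicators by polynomials. Let $B_T(k)=\sum_{t=0}^T(-1)^t\binom kt$. By the Bonferroni inequalities, $\binom ka B_T(k-a)$ is an upper bound on the indicator of $k=a$ when $T$ is even, and a lower bound when $T$ is odd. Likewise, for odd $T$, the polynomial $\binom k2B_T(k+k'-2)$ is a lower bound on the indicator of $(k,k')=(2,0)$. The Poisson expectations of these polynomials are
\[
\frac{\lambda^a}{a!}\sum_{t=0}^T\frac{(-\lambda)^t}{t!}
\qquad\text{and}\qquad
\frac{\lambda^2}{2}\sum_{t=0}^T\frac{(-2\lambda)^t}{t!}.
\]
For $a \le 2$ and a large constant $T$, they are within $10^{-4}$ of $\lambda^ae^{-\lambda}/a!$ and $\lambda^2e^{-2\lambda}/2$. For $\lambda\in[1.01,1.02]$ we have
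\[
\tfrac12\lambda^2e^{-\lambda}>0.185,\qquad
\lambda e^{-\lambda}>0.3678,\qquad
1-(1+\lambda)e^{-\lambda}<0.2717,\qquad
\tfrac12\lambda^2e^{-2\lambda}>0.0676.
\]
Applying Lemma \ref{lem:poisson} to the first $12R$ buckets of each column gives (R2). Applying it to each class gives (R3). Applying it to the $(1-o(1))m/2$ pairs of twins, once in each order, gives (R4).

For (R5), fix a level and two keys. The number of seeds under which they collide is a sum of $\lfloor d/2\rfloor$-wise independent indicators with mean $Q$. By Lemma \ref{lem:br}, it exceeds $2Q$ with probability $O(Q^{-r/2})$.
\end{proof}

We can now analyze a phase.

\begin{lemma}
\label{lem:phase}
Consider a phase that begins with $n \ge n_0$ keys, and condition on everything that happened before it. With probability $1-O(n^{-4})$, all of its key sets are regular and it does not fail. Its build takes $O(n)$ expected time, and it spends $O(1)$ expected time on any fixed update.
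\end{lemma}

\begin{proof}
The sets that result from the next $0,1,\dots,\lfloor m/250\rfloor$ updates are fixed, and the hash functions are fresh. By Lemma \ref{lem:regular}, all of these sets are regular with probability $1-O(n^{-4})$. Fix $h$ and $\psi$ for which this holds. We go through the four kinds of sampling loop.

\emph{Seeds.} For a bucket with $a$ keys at level $i$, (R5) shows that at most $\binom a2\cdot 2Q\le s_iQ/2$ seeds violate (L3). So each trial succeeds with probability at least $1/2$.

\emph{Blocks.} A bucket of level $i$ has more than $2^{i-1}$ keys. By (R1), a column has at most $16N/16^{i-1}$ such buckets, which for $i \ge 9$ means at most $b_i/2$. So there are enough blocks, and each trial succeeds with probability at least $1/2$. Also, every bucket has $O(N^{1/4})$ keys.

\emph{Couriers.} A column has $n/G-R\pm1$ non-hub slots. By (R1), its number of keys exceeds this by
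\[
R\pm(N^{0.6}+1)\in[0.9R,\,1.1R].
\]
With (R2), this shows that the three passes of the build can be carried out. Moreover, in \emph{every} layout the excess equals the number of floaters that the column exports. So at the start of an update, each column has at least $0.9R$ couriers whose floater is exported, and at least $0.9R$ whose floater is not. The update moves only $O(k)=O(N^{1/4})=o(R)$ keys, so both counts remain at least $R/2$ throughout. Each trial in (U3) therefore succeeds with probability at least $1/24$.

\emph{Helpers.} Use separate random coins for the first three kinds of loop and for finding helpers, and fix the former. The sequence of layouts is now determined, independently of $g$ and of the helper coins. Indeed, the swaps in (B3) never disturb the keys that later columns collect, and (U1)--(U3) read only the layout, which Lemma \ref{lem:decode} recovers exactly whoever the helpers are. (We define this sequence as though the search for helpers never failed.)

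Fix one of these layouts and a class $C$. Each labeled bucket of the color preceding that of $C$ requests $C$ with probability $1/L$, and these events are $d$-wise independent. By (R3), the expected number of requests is at most
\[
0.272\,(m/3)/L\le 0.28\,|C|.
\]
By Lemma \ref{lem:br}, there are more than $0.3|C|$ requests with probability $O(Q^{-r/2})$. For large enough $r$, a union bound shows that, with probability $1-O(n^{-4})$, this happens for no class in any of the layouts. Fix such a $g$. Whenever we seek a helper in $C$, at most $0.3|C|$ of its singletons are taken, and it has at least $0.367|C|$ singletons. So each trial succeeds with probability at least $0.06$.

Outside of events of total probability $O(n^{-4})$, then, every step can be carried out and every trial succeeds with probability $\Omega(1)$. The probability that some loop reaches $n$ trials is $e^{-\Omega(n)}$. This proves the first claim.

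It remains to bound the time. The excluded events contribute only $O(n^{-4})\cdot O(n^3)$ to any expectation. Otherwise, the build spends $O(n)$ time in (B1), and $O(N+\sum_jk_j^2)=O(N)$ expected time on each column, for a total of $O(n)$.

An update makes $O(k^2)$ expected accesses to the layout, and each takes $O(k)$ time because it must consult the list of changes. Testing a seed takes $O(k^2)$ time, and (U4) takes $O(k^2)$ expected time. So, given the hash functions, the update takes $O(k^3)$ expected time. Finally, conditioned on $h(x)$, the quantity $k-1$ is a sum of $3$-wise independent indicators with mean $O(1)$. Hence $\E[k^3]=O(1)$.
\end{proof}

With Lemma \ref{lem:phase} in hand, the theorem follows.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Between operations, the table stores only the array, the parameters of the phase, two counters, and the three hash functions. Part (i) follows from Lemma \ref{lem:decode}, since every completed update leaves an encoding of a layout. The workspace is $O(N)=O(n^\delta)$ words.

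For the time bound in (ii), first note that starting a new phase takes $O(n)$ expected time, including the retries after failed builds. This follows from Lemma \ref{lem:phase}, since each attempt fails with probability at most $1/2$. In particular, (ii) holds when $n = O(n_0)$.

Now fix an update at which $n$ is larger. The phase that performs it began within the previous $n/250$ updates. Any phase that begins in this window has $\Theta(n)$ keys and, whatever happened before it, lasts for $\Omega(n)$ updates with probability at least $1/2$. So the expected number of phases that begin in the window is $O(1)$. Conditioned on its past, each of them spends $O(1)$ expected time on our update. Each also ends at our update with probability $O(1/n)$, because its scheduled length is uniform over $\Omega(n)$ values and it fails with probability $O(n^{-4})$. If it does end, we pay $O(n)$ expected time to start the next phase. The total expected cost of the update is therefore $O(1)$.

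For (iii), the same count of phases shows that the current set is regular for the current hash functions with probability $1-O(n^{-4})$. Suppose that it is. Let $m_1$, $m_2$, and $m_s$ be the numbers of singletons, buckets with at least two keys, and settled buckets. There are $m_2-m_s$ labeled buckets, and each uses one singleton as a helper. The keys found on the first probe are the remaining singletons and the leaders of settled buckets. By (R3) and (R4), their number is
\[
m_1-(m_2-m_s)+m_s \ \ge\ (0.367-0.272+2\cdot0.067)\,m \ =\ 0.229\,m \ >\ 0.224\,n.
\]
Every other key is found on the second probe. The expected number of probes for a random stored key is therefore at most $1.776+O(n^{-4})\le1.78$.
\end{proof}

\end{document}
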